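# The KdV approximation and its second-order correction up to the time scale $\epsilon^{-5}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wayne and Wright approximated long waves of a Boussinesq equation with error $O(\epsilon^{11/2})$ for $t\le T_0\epsilon^{-3}$. We give an explicit second-order approximation with error $O(\epsilon^{11/2}\langle\epsilon^3t\rangle^{2+\delta})$ for $t\le c\epsilon^{-5}$, for general smooth localized data. We also extend their own approximation to algebraically longer times. We show that the KdV approximation is valid for $t\le\epsilon^{-5+\gamma}$, for every $\gamma>0$, and that the exponent $5$ is optimal. The main tool is an almost linear bound, in time, for the Lipschitz constant of the KdV flow on the line.

## 1. Introduction

### 1.1 Setting

Consider
$$\Theta_{tt}-\Theta_{\tilde x\tilde x}=(\Theta^2)_{\tilde x\tilde x}+\Theta_{tt\tilde x\tilde x},\qquad \tilde x\in\mathbb R .$$
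Put $\mu=\epsilon^2$, $x=\epsilon\tilde x$, $\tau=\epsilon t$, $T=\mu\tau=\epsilon^3t$, $\Theta=\mu\theta$ and $\theta=u+v$. The first-order system of [WW] becomes
$$u_\tau=-\mathcal D\big(u+\tfrac\mu2\theta^2\big),\qquad v_\tau=\mathcal D\big(v+\tfrac\mu2\theta^2\big),\qquad \mathcal D=\partial_x(1-\mu\partial_x^2)^{-1/2},\tag{1.1}$$
with data $(U_0,V_0)$. Returning to the original variables multiplies an $H^s$ bound by $\epsilon^{3/2}$. Thus errors $\mu$ and $\mu^2$ below correspond to errors $\epsilon^{7/2}$ and $\epsilon^{11/2}$ in [WW].

In differential polynomials we write $f_j=\partial^jf$. Let $D=\partial_\tau+\partial_x$, $\partial^{-1}f=\frac12\operatorname{sgn}*f$, and
$$K(f)=-\tfrac12f_3-ff_1,\qquad K_5(f)=f_5+\tfrac{10}3ff_3+\tfrac{20}3f_1f_2+\tfrac{10}3f^2f_1 .$$
Right-moving profiles ($U,F,P$) are evaluated at $(x-\tau,T)$, and left-moving profiles ($V,Q$) at $(x+\tau,T)$. System (1.1) is invariant under $x\mapsto-x$, $u\leftrightarrow v$. We state estimates for $u$; their mirror images hold for $v$.

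The *KdV approximation* is given by $U_T=K(U)$ and $V_T=-K(V)$, with data $U_0,V_0$. The *Wayne–Wright approximation* to $u$ is $U+\mu(A+F)$, where $A,\alpha,F$ have zero data and
$$\begin{gathered}DA=-\tfrac12(V^2)_x-(UV)_x,\qquad D\alpha=-(UV)_x,\\ F_T=K'(U)\big(F+\tfrac14V_0^2+\alpha\big)+J,\qquad J=-\tfrac38U_5-\tfrac14(U^2)_3+\tfrac14(U^3)_1 .\end{gathered}\tag{1.2}$$
Here $K'(U)f=-\frac12f_3-(Uf)_1$, and $V_0^2$ is evaluated at $x-\tau$.

### 1.2 Previous results

Schneider [S] justified the KdV approximation for (1.1) on bounded intervals $T\le T_0$. Wayne and Wright [WW] proved $\|u-U-\mu(A+F)\|_{H^s}\lesssim\mu^2$ on such intervals, for smooth data with weight $\langle x\rangle^4$. Wright [W] treated water waves.

For general data in related non-integrable models, the longest intervals of validity that I know of are logarithmic, $t\lesssim\epsilon^{-3}|\log\epsilon|$. See Khan and Pelinovsky [KP] and Hong and Jang [HJ2] for the FPUT lattice. Hong and Jang [HJ1] obtain the same time scale for the good Boussinesq equation. For that equation, Harrop-Griffiths [H] proves convergence at optimal regularity on every fixed $T$-interval. See also Koch and Liu [KL] for the Toda lattice. Longer times are accessible near solitary waves, through stability theory.

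Higher-order normal forms of Kodama type [K] were obtained by Bambusi [B] and by Gallone, Ponno and Rink [GPR]. The survey [BCM, §4.2] points out that the error estimates for such approximations remain confined to the time scale $\epsilon^{-3}$.

### 1.3 New results

Define $K_\mu=K-\frac38\mu K_5$ and
$$\mathcal N(f,g)=2f^2+\tfrac52f_2-\tfrac14(f+g)^2+\tfrac12f_1\,\partial^{-1}(f-g).$$
Let $P,Q$ solve the uncoupled integrable equations
$$P_T=K_\mu(P),\quad P(0)=U_0-\mu\mathcal N(U_0,V_0),\qquad Q_T=-K_\mu(Q),\quad Q(0)=V_0-\mu\mathcal N(V_0,U_0).$$

All data are taken to be real Schwartz functions. Constants depend only on the stated norms, so the estimates extend by density.

**Theorem 1.** For each integer $s\ge0$ and each $\delta\in(0,1)$ there is $N$ with the following property. For every $R$ there are $c,C,\epsilon_0>0$ such that, if
$$\|\langle x\rangle U_0\|_{H^N}+\|\langle x\rangle V_0\|_{H^N}\le R,\qquad 0<\epsilon<\epsilon_0,$$
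then the solution of (1.1) exists and is bounded by $C$ in $H^N$ for $0\le t\le c\epsilon^{-5}$. On this interval:

**(a)** $\|u-P-\mu\mathcal N(P,Q)\|_{H^s}\le C\mu^2\langle T\rangle^{2+\delta}$.

**(b)** $\|u-U\|_{H^s}\le C\mu\langle T\rangle^{1+\delta}$.

**(c)** If the hypothesis holds with $\langle x\rangle^4$ in place of $\langle x\rangle$, then $\|u-U-\mu(A+F)\|_{H^s}\le C\mu^2\langle T\rangle^{4+\delta}$.

Moreover:

**(d)** There is a family of data, bounded in Schwartz space as $\epsilon\to0$, for which $\|u-U\|_{L^2}\ge c'\min(1,\mu T)-C'\mu$ for all $T\ge0$, with $c'>0$.

For bounded $T$, parts (a) and (c) give the Wayne–Wright error $\epsilon^{11/2}$. For any $\gamma>0$ and $\delta<\gamma/2$, the errors in (a) and (b) tend to zero uniformly for $t\le\epsilon^{-5+\gamma}$. By (d), estimate (b) is sharp up to $\langle T\rangle^\delta$, and the KdV approximation can fail at $t\sim\epsilon^{-5}$. The profiles $U_0,V_0$ are subject to no smallness or spectral condition.

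The index $N$ is not optimized, and for bounded $T$ the theorem of [WW] needs fewer derivatives. I do not claim that the exponents in (a) and (c) are sharp.

The main ingredient replaces the usual Gronwall factor $e^{CT}$. Let
$$\|w\|_{Z^n}=\|w\|_{H^n}+\inf\{\|h\|_{L^2}+\|f\|_{L^1}:\ w=h_x+f\}.$$

**Theorem 2.** For $s\ge0$ and $\delta>0$ there are $n,N$ such that the following holds. If $U_T=K(U)$, $\|U(0)\|_{H^N}\le R$ and $w_T=K'(U)w$, then
$$\|w(T)\|_{H^s}\le C(R,s,\delta)\,\langle T\rangle^{1+\delta}\|w(0)\|_{Z^n}\qquad(T\ge0).$$

Integrating along a segment of initial data gives the same Lipschitz bound for the nonlinear flow. Differentiating a soliton with respect to its speed shows that the exponent cannot be less than $1$.

Section 3 proves Theorem 2. Sections 4 and 5 reduce (1.1) to the flow of $K_\mu$ with a small forcing, and Section 6 proves Theorem 1.

## 2. Preliminaries

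We use these classical facts about the KdV hierarchy; see [MGK], [BKV] and the references there.

* $K$ and $K_5$ generate smooth, global, commuting flows on Schwartz space.
* Both flows conserve $H_m(f)=\int\frac12f_m^2+p_m(f,\dots,f_{m-1})$, for $m\ge0$. Here $p_0=0$, and each monomial of $p_m$ has a degree $j\ge3$ and carries $2m+4-2j$ derivatives in total.
* Under the flow of $K$, the density of $H_m$ obeys a local conservation law. Its flux is a polynomial whose monomials have degree at least two and carry at most $2m+2$ derivatives.

By the Gagliardo–Nirenberg inequality and induction, bounds on $H_0,\dots,H_m$ give a bound in $H^m$. The same holds for the sums $H_j(u)+H_j(v)$.

**Lemma 2.1.** Fix $m\ge3$. Consider the linearization about a solution that is bounded in $H^{2m+3}$. For the flow of $K$ and $T\ge1$,
$$\sup_{[0,T]}\|w\|_{H^m}\lesssim\|w(0)\|_{H^m}+T^{1/2}\sup_{[0,T]}\|w\|_{2}.\tag{2.1}$$
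The linearized flow of $K_5$ is bounded on $H^m$ for times in $[-1,1]$.

*Proof.* Let $X$ be $K$ or $K_5$. Differentiating $dH_m(f)X(f)=0$ twice gives
$$\tfrac d{dT}\,d^2H_m(f)(w,w)=-\langle\nabla H_m(f),X''(f)(w,w)\rangle .$$
The right side is $O(\|w\|_2^2)$ for $K$, since $K''(w,w)=-(w^2)_x$. It is $O(\|w\|_{H^3}^2)$ for $K_5$. The same bounds hold for $H_0$. Finally, $d^2H_m(w,w)+C\|w\|_2^2\simeq\|w\|_{H^m}^2$ for large $C$. Integrate, using Gronwall's inequality for $K_5$. ∎

## 3. Proof of Theorem 2

Notation in this section is local. The substitution $q=-U/3$, $t=T/2$ gives
$$q_t=-q_{xxx}+6qq_x,\qquad w_t=-w_{xxx}+6(qw)_x .$$
From now on in this section, $T\ge2$ is an upper bound for $t$. Put
$$\mathcal R=-\partial^2+4q+2q_x\partial^{-1},\qquad\|w\|_Y=\|w\|_2+\|\partial^{-1}w\|_\infty .$$

**Proposition 3.1.** If $\sup_t\|q(t)\|_{H^3}\le1$, then for $n\ge1$ and $0\le t\le T$,
$$\|w(t)\|_2\le CT\log^2T\,\|w(0)\|_{Z^0}+C_n\|\mathcal R^nw(t)\|_Y .$$

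*Deduction of Theorem 2.* Let $n\ge2$ and $X=\sup_{[0,T]}\|w\|_2$. Apply the proposition to $\Lambda^{-2}q(x/\Lambda,t/\Lambda^3)$ and $w(x/\Lambda,t/\Lambda^3)$, with $\Lambda\ge\Lambda_0(R)$. This gives
$$X\lesssim\Lambda^4T\log^2(\Lambda T)\|w(0)\|_{Z^0}+\Lambda^{1/2-2n}\sup_{[0,T]}\|\mathcal R^nw\|_Y .$$

Let $h=\partial^{-1}w$. Since $\partial^{-1}\mathcal Rw=-w_x+2qh+2\partial^{-1}(qw)$, induction gives $\|\mathcal R^nw\|_Y\lesssim\|w\|_{H^{2n}}+\|h\|_\infty$. Averaging over unit intervals shows $\|h(0)\|_\infty\lesssim\|w(0)\|_{Z^0}$. Also $h_t=-w_{xx}+6qw$. So (2.1) yields
$$\sup_{[0,T]}\|\mathcal R^nw\|_Y\lesssim T\|w(0)\|_{Z^{2n}}+T^{3/2}X .$$
Take $\Lambda=\Lambda_0T^{1/n}$ with $\Lambda_0$ large, and absorb the last term. Then $X\lesssim T^{1+5/n}\|w(0)\|_{Z^{2n}}$. Interpolation with (2.1) gives the exponent $1+5/n+s/(4n)$ in $H^s$. Take $n$ large. ∎

To prove the proposition, we represent $w$ by squared eigenfunctions, as in Sachs [Sa]. We estimate the resulting kernel at distance $1/T$ from the real spectral axis, using Weyl functions rather than scattering data.

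### 3.1 Weyl solutions

We use standard Weyl–Titchmarsh theory [T] for $L=-\partial^2+q$. Let $\lambda=E+i\sigma=k^2$ with $\sigma>0$ and $\operatorname{Im}k>0$. Values at $\bar\lambda$ are obtained by conjugation. Estimates are for $|\lambda|\le5$.

Let $\psi_\pm$ be the solutions of the Lax system
$$L\psi=\lambda\psi,\qquad\psi_t=(2q+4\lambda)\psi_x-q_x\psi\tag{3.1}$$
with $\psi_+\sim e^{ikx+4ik^3t}$ at $+\infty$ and $\psi_-\sim\text{const}\cdot e^{-ikx-4ik^3t}$ at $-\infty$. Normalize them by $\psi_+\psi_-'-\psi_+'\psi_-=1$. They are holomorphic in $\lambda$. Put
$$\Psi_\pm=(\psi_\pm,\psi_\pm')^{\mathsf T},\quad m_\pm=\psi_\pm'/\psi_\pm,\quad g=\psi_+\psi_-,\quad \mathfrak m=|\Psi_+||\Psi_-|,$$
$$N_+=\int_x^\infty|\psi_+|^2,\quad N_-=\int_{-\infty}^x|\psi_-|^2,\quad M=\tfrac12(\Psi_+\Psi_-^{\mathsf T}+\Psi_-\Psi_+^{\mathsf T}).$$
Then
$$\pm\operatorname{Im}m_\pm=\sigma N_\pm/|\psi_\pm|^2,\qquad 1/g=m_--m_+,\qquad 2m_\pm g=g'\mp1 .$$
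The functions $\pm m_\pm$, $\mp1/m_\pm$, $g$ and $M$ are Herglotz.

If $I$ is an interval of length $l$ with $l\int_I|q|\le1$, then
$$\sup_I(|f|^2+l^2|f'|^2)\lesssim l^{-1}\|f\|_{L^2(I)}^2+l^3\|Lf\|^2_{L^2(I)}.\tag{3.2}$$
Indeed, after scaling to $l=1$, combine $\|f'\|_\infty\le3\|f\|_\infty+\|Lf\|_2$ with $\|f\|_\infty\le\frac16\|f'\|_\infty+C\|f\|_2$. In particular,
$$\sup_{[x,\infty)}|\Psi_+|^2+\int_x^\infty|\Psi_+|^2\lesssim N_+(x),\tag{3.3}$$
and symmetrically for $\Psi_-$.

Taking imaginary parts of $1/g$ and of $1/(\psi_+'\psi_-')=1/m_+-1/m_-$ gives the identity in
$$\operatorname{Im}\operatorname{tr}M=\sigma\big(N_+|\Psi_-|^2+N_-|\Psi_+|^2\big)\le\mathfrak m\lesssim1/\sigma .\tag{3.4}$$
The first inequality is Cauchy–Schwarz. The second follows because the middle expression is $\gtrsim\sigma\mathfrak m^2$ by (3.3).

Let $G(x,y)$ be the Green function of $L-\lambda$. By (3.3) and (3.4), $G$ and $\partial_xG$ are $O(1/\sigma)$ pointwise, and also in $L^2$ in either variable, uniformly in the other. With $g_0=i/(2k)$, the resolvent identity then gives
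$$|g_0|+\|g-g_0\|_{H^1}\lesssim\sigma^{-C}.\tag{3.5}$$

Let $\nu_x=(\nu_x^{ab})_{a,b=0,1}$ be the matrix measure of $M(x;\cdot)$. Since $M(x;i)=O(1)$,
$$M(x;\lambda)=\int_{[-8,8)}\frac{d\nu_x(E')}{E'-\lambda}+O(1),\qquad\operatorname{tr}\nu_x([-8,8))\lesssim1.\tag{3.6}$$
We use two consequences of the eigenfunction expansion. First, $\nu_x$ is a superposition of matrices $\Psi(x)\Psi(x)^{\mathsf T}$ built from real solutions of $L\psi=E\psi$, with weights independent of $x$. Second, $\nu^{aa}_x(I)$ is the supremum of $|\partial^af(x)|^2$ over unit vectors $f$ in the range of $1_I(L)$.

### 3.2 A mean-square bound

**Lemma 3.2.** If $\sigma\le\frac12$ and $\mathcal J$ is an interval of length at most $1/\sigma$, then
$$\int_{\mathcal J}\int_{-3}^3|g'(x;E+i\sigma)|^2\,dE\,dx\lesssim\sigma^{-1}\log^2(1/\sigma).$$

*Proof.* **A sum rule.** This step is modelled on identities of Kotani and of Deift and Simon [DS]. Let
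$$z=m_+-ik,\qquad b=\operatorname{Im}m_+,\qquad b_0=\operatorname{Re}k,\qquad\Delta=b/b_0+b_0/b-2\ge0 .$$
The function $z$ is Schwartz in $x$, and $z'=q-2ikz-z^2$. Integrating $(\log b)'=-\sigma/b-2\operatorname{Re}m_+$ gives $2\int\operatorname{Re}z=-\sigma\int(1/b-1/b_0)$. Therefore
$$\operatorname{Im}\int z^2dx=-\operatorname{Im}\Big(2ik\int z\,dx\Big)=\sigma\int\Delta\,dx .$$
So $\int z^2dx$ is a Herglotz function. It is asymptotic to $-\|q\|_2^2/(4\lambda)$ as $\lambda\to i\infty$, because $2ikz\to q$ in $L^2$. Hence, for every $d>0$,
$$\iint_{\mathbb R^2}\Delta(x;E+id)\,dx\,dE=\frac{\pi\|q\|_2^2}{4d}.\tag{3.7}$$

**Reduction.** Let $I$ run over the dyadic intervals in $[-8,8)$ of length $d_0\in(\sigma/2,\sigma]$. We have $g'=2M^{01}$ and $|\nu_x^{01}|(I)^2\le\nu_x^{00}(I)\nu_x^{11}(I)$. For a real measure $\nu$,
$$\int_{\mathbb R}\Big|\int\frac{d\nu(E')}{E'-E-i\sigma}\Big|^2dE=\iint\frac{4\pi\sigma\,d\nu(E')\,d\nu(E'')}{(E'-E'')^2+4\sigma^2}.$$
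Thus (3.6) gives $\int_{-3}^3|g'|^2dE\lesssim1+\sigma^{-1}\sum_I\nu_x^{00}(I)\nu_x^{11}(I)$.

Split $[-8,8)$ into $O(\log(1/\sigma))$ blocks $\mathcal E$. The central block is $[-\kappa^2,\kappa^2)$ with $\kappa^2=d_0$. The others are the dyadic blocks $[\kappa^2,2\kappa^2)$ and $[-2\kappa^2,-\kappa^2)$. It suffices to prove, for each block,
$$\int_{\mathcal J}\sum_{I\subset\mathcal E}\nu_x^{00}(I)\nu_x^{11}(I)\,dx\lesssim\log(1/\sigma).\tag{3.8}$$
Cover $\mathcal J$ by $O(\kappa/\sigma)$ disjoint cells $\mathcal C$ of length $1/\kappa$. Call a cell *good* if $\int_{\mathcal C}q^2\le\kappa^3$.

**Bad cells.** Their total length is at most $\kappa^{-4}$. Let $q^*$ be the Hardy–Littlewood maximal function of $q$. Apply (3.2) with $l^{-2}=\kappa^2+q^*(x)$ to unit vectors in the range of $1_{\mathcal E}(L)$. This gives
$$\nu_x^{00}(\mathcal E)\nu_x^{11}(\mathcal E)\lesssim(\kappa^2+q^*(x))^2 .$$
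Since $\|q^*\|_2\lesssim1$, the bad cells contribute $O(1)$ to (3.8).

**Good cells.** Put $\rho_{\mathcal C}(I)=\int_{\mathcal C}\nu_x^{00}(I)\,dx$. Apply (3.2) on $\mathcal C$, first to unit vectors as above and then to generalized eigenfunctions. We obtain $\rho_{\mathcal C}(\mathcal E)\le C_1$ and
$$\nu_x^{00}(I)+\kappa^{-2}\nu_x^{11}(I)\lesssim\kappa\rho_{\mathcal C}(I)\qquad(x\in\mathcal C).$$
We may assume $C_1\ge6$. The good cells contribute at most a constant times
$$\Sigma=\kappa^3\sum_{\mathcal C}\sum_{I\subset\mathcal E}\rho_{\mathcal C}(I)^2 .$$

For the central block, $\Sigma\lesssim\kappa^4/\sigma\lesssim1$. For a negative block, $\Sigma\lesssim\kappa^3\operatorname{tr}1_{\mathcal E}(L)\lesssim1$. Here we used the Lieb–Thirring inequality $\sum|E_i|^{3/2}\le\frac3{16}\|q\|_2^2$ for the negative eigenvalues [LT].

For a positive block, call a dyadic interval $I'\subset\mathcal E$ of length $d\ge d_0$ *heavy* for $\mathcal C$ if $\rho_{\mathcal C}(I')>C_1d/\kappa^2$. For $E\in I'$,
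$$\nu_x^{00}(I')\le2d\operatorname{Im}g(x;E+id)\le\frac{2d}b\le\frac{2d}\kappa(2+\Delta).$$
So a heavy pair satisfies $\int_{I'}\int_{\mathcal C}\Delta\ge d/\kappa$. By (3.7), there are $O(\kappa/d^2)$ heavy pairs at scale $d$.

The block $\mathcal E$ is not heavy. Hence a maximal heavy interval has a non-heavy parent, and its mass is at most $2C_1d/\kappa^2$. Grouping the heavy $I$ into maximal heavy intervals gives
$$\Sigma\lesssim\kappa^3\Big(\frac\kappa\sigma\cdot\frac\sigma{\kappa^2}+\sum_d\frac\kappa{d^2}\cdot\frac{d^2}{\kappa^4}\Big)\lesssim\log(1/\sigma).$$
This proves (3.8). ∎

### 3.3 Nearby energies are transported together

Let $\eta=1/T$. For $E_j=j\eta$ with $|E_j|\le\frac52$, put
$$\lambda_j=E_j+i\eta,\qquad\mathcal Q_j=\{|E-E_j|\le\eta,\ 0<\sigma\le\eta\},\qquad\beta=\eta/\sigma .$$
For any scalar Herglotz function $f$, the integral representation gives
$$\frac{\operatorname{Im}f(\lambda_j)}\eta\lesssim\frac{\operatorname{Im}f(\lambda)}\sigma\lesssim\beta^2\,\frac{\operatorname{Im}f(\lambda_j)}\eta,\qquad\lambda\in\mathcal Q_j.\tag{3.9}$$

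**Lemma 3.3.** Fix $t\in[0,T]$. There are increasing bijections $X_j^\pm$ of $\mathbb R$, with $|X_j^\pm(y)-y|\le C_0T$, such that the following hold for $\lambda\in\mathcal Q_j$.

1. If $x$ lies in the closed interval between $X_j^+(y)$ and $X_j^-(y)$, then each of the ratios $|\psi_\pm(x,t)/\psi_\pm(y,0)|$ is within a factor $C\beta^C$ of its value at $\lambda_j$.
2. $N_\pm(X_j^\pm(y),t)$ is within a factor $C\beta^C$ of $N_\pm(y,0)$.

*Proof.* Let $\psi,\varphi$ solve (3.1) at parameters $\lambda\ne\lambda'$, with vectors $\Psi,\Phi$. For a small absolute constant $c>0$, put
$$\mathcal W(\psi,\varphi)=\frac{\psi\varphi_x-\psi_x\varphi}{\lambda-\lambda'}+c(\psi\varphi)_x .$$
Direct differentiation gives $\mathcal W_x=\Psi^{\mathsf T}\mathsf D\Phi$ and $\mathcal W_t=\Psi^{\mathsf T}\mathsf J\Phi$. With $a=2q+4\lambda$ and $\tilde a=2q+4\lambda'$, the matrices are
$$\mathsf D=\operatorname{diag}\big(1+c(2q-\lambda-\lambda'),\ 2c\big),$$
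$$\mathsf J=\operatorname{diag}\big(4(\lambda+\lambda')-2q+c[a(q-\lambda)+\tilde a(q-\lambda')-2q_{xx}],\ 4+c(a+\tilde a)\big).$$
They are bounded, and Lipschitz in $(\lambda,\lambda')$.

**The maps.** Take $(\lambda,\lambda')=(\lambda_j,\bar\lambda_j)$. Then both matrices are real, and $\mathsf D$ is uniformly positive for small $c$. By (3.3),
$$\mp\mathcal W(\psi_\pm,\bar\psi_\pm)=N_\pm\mp c(|\psi_\pm|^2)_x\simeq N_\pm .$$
This quantity is constant along the flow of the smooth bounded velocity field
$$v_\pm=-\frac{\Psi_\pm^{\mathsf T}\mathsf J\bar\Psi_\pm}{\Psi_\pm^{\mathsf T}\mathsf D\bar\Psi_\pm}\qquad(\text{evaluated at }\lambda_j).$$
Let $X_j^\pm$ be its flow map from time $0$ to time $t$. Then assertion 2 holds at $\lambda_j$. For other $\lambda$, it follows from assertion 1 and (3.9) applied to $\pm m_\pm$.

**Reduction of assertion 1.** By the intermediate value theorem, $(y,0)$ is joined to $(x,t)$ by a trajectory of $v=\vartheta v_++(1-\vartheta)v_-$ for some $\vartheta\in[0,1]$. Set
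$$\Xi=\lim_{\lambda'\to\lambda}\Big(\mathcal W(\psi_+(\lambda),\psi_-(\lambda'))-\frac1{\lambda-\lambda'}\Big)=-\partial_\lambda\log\psi_--g\,\partial_\lambda m_-+cg' .$$
Its derivative along the trajectory is $\Psi_+^{\mathsf T}(v\mathsf D+\mathsf J)\Psi_-$, with the matrices evaluated at $(\lambda,\lambda)$. We claim that
$$|\Psi_+^{\mathsf T}(v\mathsf D+\mathsf J)\Psi_-|\lesssim\beta\quad\text{on }\mathcal Q_j.\tag{3.10}$$

**Proof of (3.10).** By convexity and symmetry we may take $v=v_+$. Let $e_\pm=\Psi_\pm/|\Psi_\pm|$ at $\lambda$, and let $e$ be the value of $e_+$ at $\lambda_j$. Replacing $(\lambda,\lambda)$ by $(\lambda_j,\bar\lambda_j)$ changes the matrix by $O(\eta)$. The resulting bilinear form vanishes at $(e,\bar e)$, by the definition of $v_+$.

The distance between unit vectors of $\mathbb C^2$, modulo phases, is comparable to the modulus of their determinant. So the left side of (3.10) is at most a constant times
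$$\mathfrak m\big(\eta+|\det(e_+,e_-)|+|\det(e_+,e)|+|\det(e_+,\bar e)|\big).$$
Here $\mathfrak m\eta\lesssim\beta$ by (3.4), and $\mathfrak m|\det(e_+,e_-)|=1$.

For the other two terms, let $\mathfrak n=N_+/|\Psi_+|^2$. Then
$$\frac1{\mathfrak n}=\frac\sigma{\operatorname{Im}m_+}+\frac\sigma{\operatorname{Im}(-1/m_+)},$$
so $\mathfrak n(\lambda_j)\lesssim\mathfrak n(\lambda)$ by (3.9). The Wronskian of $\psi_+(\lambda)$ and $\psi_+(\lambda')$ equals $(\lambda'-\lambda)\int_x^\infty\psi_+(\lambda)\psi_+(\lambda')$. Taking $\lambda'=\lambda_j$ and $\lambda'=\bar\lambda_j$, we find that both determinants are
$$\lesssim\eta\sqrt{\mathfrak n(\lambda)\mathfrak n(\lambda_j)}\lesssim\eta\,\mathfrak n(\lambda).$$
Finally, $\mathfrak m\mathfrak n=N_+|\Psi_-|^2/\mathfrak m\le1/\sigma$ by (3.4). This proves (3.10).

**Conclusion.** Along the trajectory, $\Xi$ changes by $O(T\beta)=O(1/\sigma)$. The Schwarz–Pick lemma gives $|g\,\partial_\lambda m_-|\le1/\sigma$ and $|\partial_\lambda\log g|\le1/\sigma$. Also $|g'|\lesssim1/\sigma$. Since $\psi_+=g/\psi_-$, we conclude that
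$$\Big|\partial_\lambda\log\frac{\psi_\pm(x,t)}{\psi_\pm(y,0)}\Big|\lesssim\frac1\sigma\quad\text{on }\mathcal Q_j .$$
Integrating from $\lambda_j$, first horizontally and then vertically, proves assertion 1. ∎

### 3.4 The kernel

Suppose $f$ is holomorphic off the real axis, satisfies $f(\bar\lambda)=\overline{f(\lambda)}$, and grows at most like a power of $1/|\sigma|$. For real $\chi\in C_c^\infty$, define
$$[f]_\chi=\lim_{\sigma\downarrow0}\frac1\pi\int\chi(E)\operatorname{Im}f(E+i\sigma)\,dE=\frac1\pi\int_{\mathbb C}\bar\partial\tilde\chi\,f\,d^2\lambda .$$
The second equality is the Helffer–Sjöstrand formula, with an almost analytic extension $\tilde\chi$ of sufficiently high order. The bracket vanishes if $f$ is entire.

Fix $\phi\in C_c^\infty(-2,2)$ equal to $1$ near $0$. Write $\phi=\sum_j\chi_j$, where $\chi_j$ is supported in $|E-E_j|\le\eta$ and $|\chi_j^{(i)}|\lesssim_i\eta^{-i}$. Using extensions at scale $\eta$, we have for every large $p$
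$$|[f]_{\chi_j}|\le C_p\,\eta^{-1}\int_{\mathcal Q_j}\beta^{-p}|f|\,d^2\lambda.\tag{3.11}$$

Put
$$\Gamma_\pm=\psi_\pm(x,t)\psi_\mp(y,t'),\qquad S=\Gamma_--\Gamma_+ .$$
As a function of $(x,t)$, $S$ solves (3.1) with $S=0$ and $S_x=1$ at $(y,t')$. It is therefore entire in $\lambda$. Consequently $[S\Gamma_+]_\chi=[S\Gamma_-]_\chi$. In other words, for either sign,
$$[S\Gamma_+]_\chi=\pm\big[g(x,t)g(y,t')-\Gamma_\pm^2\big]_\chi.\tag{3.12}$$
These brackets are defined: transport by (3.1) expresses $\Gamma_\pm$ through the entries of $M$ at one point, with entire coefficients.

Let $\mathcal K(x,t;y,t')=[S\Gamma_+]_\phi$. A product $f$ of two solutions of (3.1) satisfies
$$(-\partial^3+4(q-\lambda)\partial+2q_x)f=0,\qquad f_t=-f_{xxx}+6qf_x.\tag{3.13}$$
The second equation is adjoint to the equation for $w$, and $\mathcal K$ satisfies it in $(y,t')$.

Moreover, $\mathcal K$ and its derivatives are bounded in $y$, locally uniformly in the other variables. To see this, use (3.12) with $\Gamma_+$ for $y\le x$ and with $\Gamma_-$ for $y\ge x$. Transport $\Psi_\pm(x,t)$ to time $t'$ and apply (3.3) and (3.4). It follows that
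$$\int\mathcal K(x,t;y,t)w(y,t)\,dy=\int\mathcal K(x,t;y,0)w(y,0)\,dy.\tag{3.14}$$
We estimate the $x$-derivative of each side in $L^2$.

**The left side of (3.14).** It equals $[\mathcal Z_\lambda w(t)]_\phi$, where $\mathcal Z_\lambda$ has the kernel
$$SG=\operatorname{sgn}(x-y)\big(g(x)g(y)-G(x,y)^2\big).$$
As a function of $y$, this kernel solves the first equation of (3.13) for $y\ne x$. It is a smooth function plus $\frac12\operatorname{sgn}(y-x)S^2$. So it is $C^1$, and its second derivative jumps by $2$ at $y=x$. Integration by parts gives
$$\mathcal Z_\lambda(\mathcal R-4\lambda)w=2\partial^{-1}w .$$
The boundary terms cancel, because both the kernel and $\partial^{-1}w$ have opposite limits at $\pm\infty$. Iterating,
$$\partial\mathcal Z_\lambda w=-2\sum_{i=0}^{n-1}(4\lambda)^{-i-1}\mathcal R^iw+(4\lambda)^{-n}\partial\mathcal Z_\lambda\mathcal R^nw .$$
We have $[\lambda^{-1}]_\phi=-1$ and $[\lambda^{-i}]_\phi=0$ for $i\ge2$. By (3.5), the bounds on $G$ and Schur's test, $\|\partial\mathcal Z_\lambda f\|_2\lesssim|\sigma|^{-C}\|f\|_Y$. Hence the derivative of the left side of (3.14) is
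$$\tfrac12w(t)+O_{L^2}\big(C_n\|\mathcal R^nw(t)\|_Y\big).\tag{3.15}$$

**The right side of (3.14).** Write $w(0)=h_y+f$ and integrate by parts. It suffices to show that $\partial_x\partial_y\mathcal K$ maps $L^2\to L^2$ and that $\partial_x\mathcal K$ maps $L^1\to L^2$, both with norm $O(T\log^2T)$.

Let $a\in\{0,1\}$. Apply $\partial_x\partial_y^a$ to (3.12) with $\chi=\chi_j$ and $t'=0$. After differentiating, choose the sign at each $(x,y)$ as follows.

* On $\Omega_j^+=\{x>\max_\pm X_j^\pm(y)\}$, choose $+$.
* On $\Omega_j^-=\{x<\min_\pm X_j^\pm(y)\}$, choose $-$.
* Elsewhere, choose the sign for which $|\Gamma_\pm(\lambda_j)|$ is smaller.

In the third case, Lemma 3.3(1) and the identity $\Gamma_+\Gamma_-=g(x,t)g(y,0)$ give $|\Gamma_\pm|^2\lesssim\beta^C|g(x,t)g(y,0)|$ on $\mathcal Q_j$. Since $2m_\pm g=g'\mp1$, it follows that
$$|\partial_x\partial_y^a\Gamma_\pm^2|\lesssim\beta^C(1+|g'(x,t)|)(1+|\partial^ag(y,0)|).$$
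If $|x-y|>C_0T$, the same sign is chosen for all $j$, so the $gg$ terms can be summed before estimating. By (3.11), for any large $p$ we obtain $|\partial_x\partial_y^a\mathcal K|\lesssim\mathcal K_1+\mathcal K_2+\mathcal K_3$, where
$$\mathcal K_1=\sum_{j,\pm}1_{\Omega_j^\pm}\,\eta^{-1}\int_{\mathcal Q_j}\beta^{-p}|\Psi_\pm(x,t)|^2|\Psi_\mp(y,0)|^2\,d^2\lambda,$$
$$\mathcal K_2=1_{|x-y|\le C_0T}\,\eta^{-1}\int_0^\eta\beta^{-p}\int_{-3}^3(1+|g'(x,t)|)(1+|\partial^ag(y,0)|)\,dE\,d\sigma,$$
$$\mathcal K_3=\big|[g'(x,t)\,\partial^ag(y,0)]_\phi\big| .$$

*The kernel $\mathcal K_1$.* Fix $y$. By (3.3) and Lemma 3.3(2), both the integral and the supremum in $x$ of $1_{\Omega_j^\pm}|\Psi_\pm(x,t)|^2$ are $\lesssim\beta^CN_\pm(y,0)$. By (3.4) and (3.6),
$$\sup_x\mathcal K_1+\int\mathcal K_1\,dx\lesssim\eta^{-1}\int_0^\eta\frac{\beta^{C-p}}\sigma\int_{-3}^3\operatorname{Im}\operatorname{tr}M(y,0;\lambda)\,dE\,d\sigma\lesssim T .$$
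For fixed $x$, we have $y<(X_j^-)^{-1}(x)$ on $\Omega_j^+$ and $y>(X_j^+)^{-1}(x)$ on $\Omega_j^-$. The same argument therefore gives $\int\mathcal K_1\,dy\lesssim T$. Both required operator norms are $O(T)$.

*The kernel $\mathcal K_2$.* For $a=1$, split both variables into intervals of length $T$. Each row and column has boundedly many nonzero blocks. By Lemma 3.2 and Cauchy–Schwarz in $E$, each block has Hilbert–Schmidt norm $O(T\log^2T)$.

For $a=0$, (3.6) gives $\int_{-3}^3|g(y,0)|^2dE\lesssim1/\sigma$. Together with Lemma 3.2, this yields $\sup_y\|\mathcal K_2(\cdot,y)\|_2\lesssim T\log T$.

*The kernel $\mathcal K_3$.* By (3.5), it is $O(1)$ in $L^2_{x,y}$ if $a=1$, and in $L^\infty_yL^2_x$ if $a=0$.

Together with (3.15), these bounds prove Proposition 3.1, and hence Theorem 2. ∎

## 4. Uniform Sobolev bounds

**Proposition 4.1.** Let $n\ge3$ and $\|(U_0,V_0)\|_{H^n}\le R$. There are $c,C>0$, depending on $n,R$, such that for small $\mu$ the solution of (1.1) satisfies $\|(u,v)\|_{H^n}\le C$ for $0\le\tau\le c\mu^{-2}$.

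We add multilinear corrections to the KdV integrals, in the spirit of [CKSTT]. Write $u_+=u$ and $u_-=v$, and let $i\omega(\xi)$ be the symbol of $\mathcal D$. For $j\ge3$ and $\sigma\in\{\pm\}^j$, let
$$\Lambda_\sigma(a)=\int_{\xi_1+\dots+\xi_j=0}a(\xi)\prod_i\hat u_{\sigma_i}(\xi_i),$$
normalized so that $\Lambda_\sigma(1)=\int\prod_iu_{\sigma_i}$. Call $a$ *admissible* if, uniformly in $\mu$,
$$a(-\xi)=-a(\xi),\qquad|a|\lesssim\langle\xi\rangle^{2n}(1+\omega(|\xi|)),\qquad|\nabla a|\lesssim\langle\xi\rangle^{2n}.$$

**Lemma 4.2.** If $\|(u,v)\|_{H^n}\le M$ on $[0,\tau]$ and $a$ is admissible, then $|\int_0^\tau\Lambda_\sigma(a)|\le C(M)(1+\tau)$.

*Proof.* Call a symbol *tame* if it is $O(\langle\xi_{(1)}\rangle^n\langle\xi_{(2)}\rangle^n\langle\xi_{(3)}\rangle)$, where the frequencies are ordered by decreasing modulus. Forms with tame symbols are bounded by $C(M)$, by Young's inequality.

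The symbol $a$ is tame outside the region
$$\mathcal U=\{\min(|\xi_1|,|\xi_2|)\ge10j(1+\max_{i\ge3}|\xi_i|)\}$$
and its images under permutations. In $\mathcal U$, it differs by a tame symbol from $a_0=a(\zeta,-\zeta,0,\dots,0)$, where $\zeta=(\xi_1-\xi_2)/2$.

If $\sigma_1=\sigma_2$, then $\Lambda_\sigma(1_{\mathcal U}a_0)=0$, by antisymmetry in $\xi_1,\xi_2$.

If $\sigma_1=-\sigma_2$, let $a_1=1_{\mathcal U}a_0/(-2i\sigma_1\omega(\zeta))=O(\langle\zeta\rangle^{2n})$. We have
$$\sum_i\sigma_i\omega(\xi_i)=2\sigma_1\omega(\zeta)+O\big(\max_{i\ge3}|\xi_i|\big),\qquad\|\mu\mathcal D\theta^2\|_{H^n}\le C(M).$$
Therefore $\frac d{d\tau}\Lambda_\sigma(a_1)=\Lambda_\sigma(1_{\mathcal U}a_0)+O(C(M))$. Integrate. ∎

*Proof of Proposition 4.1.* For fixed $\mu$, (1.1) is an ODE in $H^n$. Suppose that $\|(u,v)\|_{H^n}\le M$ on $[0,\tau]$. Put $\mathcal H_m=H_m(u)+H_m(v)$ for $m\le n$. We claim that
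$$|\mathcal H_m(\tau)-\mathcal H_m(0)|\le C(M)(\mu+\mu^2\tau).\tag{4.1}$$
The proposition follows from (4.1) by coercivity and continuity: choose first $M=M(R)$, and then $c$ and $\mu$ small.

We split $\dot{\mathcal H}_m$ by degree in $(u,v)$. The quadratic part vanishes.

**Degree at least four.** Write $\mathcal D=\partial+\mu\partial^2\mathcal D_1$ and $\mathcal D_1=\frac12\partial+\mu\partial^2\mathcal D_2$. The symbols of $\mathcal D,\mathcal D_1,\mathcal D_2$ are odd, uniformly Lipschitz, and $O(|\omega|)$. So a form that contains one of these operators and an even number, at most $2n$, of further derivatives is admissible.

Translation and the KdV flow both conserve $H_m$. Hence
$$\tfrac d{d\tau}H_m(u)=-\mu^2\big\langle\nabla H_m(u),\partial^4\mathcal D_2u+\tfrac12\partial^2\mathcal D_1\theta^2\big\rangle-\tfrac\mu2\big\langle\nabla H_m(u),\partial(2uv+v^2)\big\rangle .$$
In the first pairing, all terms of degree at least four are admissible.

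In the second pairing, $u_x\nabla H_m(u)$ is the derivative of a differential polynomial. So the terms of degree at least four have the form $\int f(u)\,\partial g(v)$. Here $g(v)$ is $v$ or $v^2$, and $f$ is a monomial with an even number, at most $2m-2$, of derivatives. By (1.1),
$$\tfrac d{d\tau}\int f(u)g(v)=2\int f(u)\,\partial g(v)+\mu\cdot(\text{admissible forms}).$$
By Lemma 4.2, all these terms obey (4.1). The same holds for $H_m(v)$.

**Degree three.** Put $\Omega_\sigma=\sum\sigma_i\omega(\xi_i)$ and $\Omega^m_\sigma=\sum\sigma_i\omega(\xi_i)\xi_i^{2m}$. Conservation under KdV forces the symmetric cubic symbol of $H_m$ to be the polynomial
$$h=-\frac{\sum\xi_i^{2m+1}}{3\sum\xi_i^3}.$$
After symmetrization, the cubic part of $\dot{\mathcal H}_m$ is $\mu\sum_\sigma\Lambda_\sigma(i\Omega_\sigma b_\sigma)$, where
$$b_\sigma=\frac{\Omega_\sigma^m}{6\Omega_\sigma}-\mu^{-1}h\,1_{\sigma_1=\sigma_2=\sigma_3}.$$
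These symbols are even. We claim that
$$|b_\sigma|\lesssim|\xi|^{2m},\qquad|\nabla b_\sigma|\lesssim|\xi|^{2m}/\omega(|\xi|).\tag{4.2}$$
By scaling, it suffices to take $\mu=1$.

First let $\xi$ be near $0$. If all signs agree, then $\Omega_\sigma$ and $\Omega_\sigma^m$ are analytic and divisible by $\xi_1\xi_2\xi_3$, with $\Omega_\sigma=\mp\xi_1\xi_2\xi_3(\frac32+O(|\xi|^2))$. The leading term of $\Omega^m_\sigma/(6\Omega_\sigma)$ is $h$. If $\sigma_1=\sigma_2=-\sigma_3$, both functions are divisible by $\xi_3$, with $\Omega_\sigma=\mp\xi_3(2+O(|\xi|^2))$. In each case $b_\sigma$ is analytic and vanishes to order $2m$.

Now let $|\xi|\gtrsim1$. Label the frequencies so that $\xi_3$ carries the exceptional sign, or is the smallest if all signs agree. Then $|\Omega_\sigma|\gtrsim\min(1,|\xi_3|)$. For mixed signs, this holds because $\omega(\xi_1)+\omega(\xi_2)$ has the sign of $-\xi_3$. For equal signs, it follows from
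$$|\Omega_\sigma|=\int_0^{|\xi_3|}\big(\omega'(z)-\omega'(z+|\xi_2|)\big)\,dz,$$
since $\omega'$ is strictly decreasing on $[0,\infty)$. The quotient rule now gives (4.2). When $|\xi_3|\le1$, first divide both $\Omega_\sigma$ and $\Omega^m_\sigma$ by $\xi_3$.

Finally,
$$\tfrac d{d\tau}\Lambda_\sigma(b_\sigma)=-\Lambda_\sigma(i\Omega_\sigma b_\sigma)+\mu\cdot(\text{quartic forms}).$$
The quartic symbols are of the type $b_\sigma(\xi_1,\xi_2,\xi_3+\xi_4)\,\omega(\xi_3+\xi_4)$, and are admissible by (4.2). Lemma 4.2 completes the proof of (4.1). ∎

## 5. Reduction to the KdV hierarchy

Assume the hypotheses of Theorem 1, and let $\tau\le c\mu^{-2}$ with $c\le1$. Thus $\mu T\le1$, and $(u,v)$ is bounded in $H^N$. Each step below loses finitely many derivatives. Remainders are measured in Sobolev spaces of any fixed order, with $N$ chosen large accordingly.

Put $r=u+\frac\mu4\theta^2$ and $\ell=v+\frac\mu4\theta^2$. Use the expansions
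$$\mathcal D=\partial+\tfrac\mu2\partial^3+\tfrac38\mu^2\partial^5+O(\mu^3),\qquad D\theta=2v_1+\tfrac\mu2(v-u)_3+O(\mu^2).$$
They give
$$Dr=-\tfrac\mu2u_3-\mu\theta u_1-\mu^2\big(\tfrac38u_5+\tfrac14(\theta^2)_3+\tfrac14\theta(u-v)_3\big)+O(\mu^3).$$

Give $r$ and $\ell$ weight $2$, and $\partial$ weight $1$. Let $\mathcal I$ be the span of the differential monomials of weight $7$ that contain $\ell$. Write $\equiv$ for equality modulo $\mu^2\mathcal I+O_{Z^n}(\mu^3)$. Every remainder in these equations is a derivative or a product of at least two Sobolev functions, so it is indeed controlled in $Z^n$.

Substituting $u=r-\frac\mu4\theta^2$ and $\theta=r+\ell-\frac\mu2\theta^2$, we get
$$Dr\equiv\mu K(r)-\mu\ell r_1-\mu^2\big(\tfrac38r_5+\tfrac12rr_3+\tfrac34r_1r_2-r^2r_1\big).\tag{5.1}$$

### 5.1 Interaction of the two waves

Fix $a\ge1$. Let $|f|_a^2=\sum_{i\le a}|\partial^if|^2$ and $\mathcal B(\tau)=\big\||r|_a|\ell|_a\big\|_{L^2}$.

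**Lemma 5.1.** $\mathcal A(\tau):=\int_0^\tau\mathcal B\lesssim\langle T\rangle$.

*Proof.* Choose a linear combination $\rho$ of the densities of $H_0,\dots,H_a$, with successively larger coefficients at lower orders. Since $r,\ell$ are bounded in $W^{a,\infty}$, we can arrange that, pointwise,
$$\rho_+:=\rho(r)\simeq|r|_a^2,\qquad\rho_-:=\rho(\ell)\simeq|\ell|_a^2 .$$
Let $j_\pm$ be the corresponding KdV fluxes. By (5.1) and its mirror image,
$$\partial_\tau\rho_\pm\pm\partial_x(\rho_\pm+\mu j_\pm)=e_\pm,\qquad\|e_\pm\|_1\lesssim\mu\mathcal B+\mu^2.\tag{5.2}$$

Also $|\int j_\pm\rho_\mp|\lesssim\mathcal B$. Indeed, each monomial of $j_+$ has a factor of order at most $a$, except $r_{a+1}^2$. That term is handled by one integration by parts.

We use the Glimm–Bony type interaction functional $I=\iint_{x<y}\rho_+(x)\rho_-(y)$. It satisfies
$$\dot I\le-2\int\rho_+\rho_-+C\mu\mathcal B+C\mu^2\le-c_1\mathcal B^2+C'\mu^2 .$$
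Hence $\int_{\tau_1}^{2\tau_1}\mathcal B^2\lesssim I(\tau_1)+\mu^2\tau_1$.

Next, $I\lesssim\int_{x<0}\rho_++\int_{x>0}\rho_-$. For $\tau_1\ge1$, test the $\rho_+$ equation on $[0,\tau_1]$ against $\varphi((x-\tau)/\tau_1)$, where $\varphi$ is a smooth cutoff equal to $1$ on $(-\infty,-1]$ and to $0$ on $[-\frac12,\infty)$. Treat $\rho_-$ symmetrically. The weight on the data gives
$$I(\tau_1)\lesssim\tau_1^{-2}+\mu+\mu\mathcal A(\tau_1)+\mu^2\tau_1 .$$
Apply Cauchy–Schwarz on each $[\tau_1,2\tau_1]$, and sum over $\tau_1=2^{-i}\tau\ge1$ with $i\ge1$. We obtain
$$\mathcal A(\tau)\lesssim1+\sqrt{\mu\tau(1+\mathcal A(\tau))}+\mu\tau,$$
which proves the lemma. ∎

### 5.2 The normal form

We use Kodama's transformation [K], with its nonlocal part realized as an exact change of coordinate. This keeps the possibly growing primitives out of the equation. Let
$$y=x-\tau+\zeta,\qquad\zeta=\tfrac\mu2\partial^{-1}(u-v).$$
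Then $y_x=1+\frac\mu2(r-\ell)$, so $y$ is a coordinate for small $\mu$. The Sobolev and $Z^n$ bounds on remainders carry over to this coordinate.

**Lemma 5.2.** There is a function $p(y,T)$, bounded in high Sobolev norms, such that
$$p(x-\tau+\zeta,T)=u-\mu\big(2u^2+\tfrac52u_{xx}-\tfrac14\theta^2\big)+O(\mu^2)\tag{5.3}$$
and
$$\|p(0)-P(0)\|_{Z^n}+\int_0^T\|p_T-K_\mu(p)\|_{Z^n}\,dT'\lesssim\mu^2\langle T\rangle.\tag{5.4}$$

*Proof.* By (1.1), $\zeta_\tau=-\frac\mu2(1-\mu\partial_x^2)^{-1/2}(\theta+\mu\theta^2)$. Therefore
$$Dy=-\mu\ell-\tfrac{\mu^2}4(\theta^2+\theta_{xx})+O(\mu^3).$$
For the rest of this proof, subscripts denote $y$-derivatives and $\partial_\tau$ is taken at fixed $y$. Thus $\partial_\tau=D-(Dy)\partial_y$.

Up to $O(\mu)$ terms containing $\ell$, and terms of order $\mu^2$,
$$r_{xxx}=r_3+\tfrac\mu2(3rr_3+4r_1r_2),\qquad rr_x=rr_1+\tfrac\mu2r^2r_1 .$$
The term $\mu\ell r_1$ in (5.1) cancels, and we get
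$$r_\tau\equiv\mu K(r)-\mu^2\big(\tfrac38r_5+\tfrac54rr_3+\tfrac32r_1r_2-\tfrac34r^2r_1\big).$$

For a map $\Pi$, put $\mathcal L\Pi=\Pi'(r)K(r)-K'(r)\Pi(r)$. Direct computation gives
$$\mathcal L(r^2)=3r_1r_2+r^2r_1,\qquad\mathcal L(r_2)=-2r_1r_2.\tag{5.5}$$
So $\tilde p=r-\mu(2r^2+\frac52r_2)$ satisfies
$$\tilde p_\tau\equiv\mu K(\tilde p)-\mu^2\big(\tfrac38r_5+\tfrac54rr_3+\tfrac52r_1r_2+\tfrac54r^2r_1\big)\equiv\mu K_\mu(\tilde p).$$

It remains to treat the term in $\mu^2\mathcal I$. The monomials of $\mathcal I$ in $\ell$ alone are $\ell_5$, $\ell\ell_3$, $\ell_1\ell_2$ and $\ell^2\ell_1$. Each is a total derivative. Each mixed monomial has the form $f(r)\,\partial g(\ell)$ or $g(\ell)\,\partial f(r)$. The term in question is therefore
$$\mu^2\Big(\sum_if^{(i)}(r)\,\partial_yg^{(i)}(\ell)+\partial_y\Upsilon\Big),$$
where the $f^{(i)}$ may be constant and every monomial of $\Upsilon$ contains both $r$ and $\ell$.

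Since $r_\tau=O(\mu)$ and $\ell_\tau=2\ell_1+O(\mu)$, we have $\partial_\tau(fg)=2f\,\partial_yg+O_{Z^n}(\mu)$. Set $p=\tilde p-\frac{\mu^2}2\sum_if^{(i)}g^{(i)}$. Then (5.3) holds, and
$$p_T-K_\mu(p)=\mu\,\partial_y\Upsilon+O_{Z^n}(\mu^2).$$
With $a=n+3$ we have $\|\partial_y\Upsilon\|_{Z^n}\lesssim\mathcal B$. Since $dT=\mu\,d\tau$, Lemma 5.1 bounds the integral in (5.4).

At $\tau=0$, the data and their derivatives are bounded in $L^1$, and $\|\zeta\|_\infty\lesssim\mu$. Taylor expansion gives $p(0)=U_0-\mu\mathcal N(U_0,V_0)+O(\mu^2)$ in $H^n\cap L^1$. ∎

## 6. Proof of Theorem 1

Existence and boundedness follow from Proposition 4.1.

The flow of $K_\mu$ is $\Phi_T=e^{-\frac38\mu TK_5}\circ e^{TK}$. By Theorem 2 and Lemma 2.1, for $\mu T\le1$ its differential maps $Z^n$ to $H^{s+4}$ with norm $O(\langle T\rangle^{1+\delta})$. This bound is uniform on bounded sets of a high Sobolev space. Use (5.4) and the identity
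$$p(T)-\Phi_Tp(0)=\int_0^Td\Phi_{T-T'}(p(T'))\,\big(p_T-K_\mu(p)\big)(T')\,dT'.$$
We obtain
$$\|p(T)-P(T)\|_{H^{s+4}}\lesssim\mu^2\langle T\rangle^{2+\delta}.\tag{6.1}$$

Similarly, $P(0)-U_0=O_{Z^n}(\mu)$, and the $K_5$ factor of $\Phi_T$ moves a bounded function by $O(\mu T)$. So, in any fixed Sobolev norm,
$$P-U=O(\mu\langle T\rangle^{1+\delta}).\tag{6.2}$$

### Parts (a) and (b)

We have $D\partial^{-1}u=O(\mu)$ in $L^\infty$, and the mirror statement for $v$. So $\|\zeta\|_\infty\lesssim\mu\langle T\rangle$, while $\zeta_x=O(\mu)$. Taylor expansion of (5.3), together with (6.1), gives in $H^{s+3}$
$$u=P+\zeta P_x+\mu\big(2u^2+\tfrac52u_{xx}-\tfrac14\theta^2\big)+O(\mu^2\langle T\rangle^{2+\delta}).\tag{6.3}$$
Since $\mu T\le1$, it follows that $\|u-P\|_{H^{s+3}}\lesssim\mu\langle T\rangle^{1+\delta}$. With (6.2), this proves (b).

Next, in $L^\infty$,
$$D\partial^{-1}(u-P)=-\tfrac\mu2\big((u-P)_{xx}+u^2-P^2+2uv+v^2\big)+O(\mu^2).$$
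Here $\|uv\|_\infty\lesssim\mathcal B+\mu$. Also $v^2=\frac12D\partial^{-1}(v^2)+O(\mu)$, because $(v^2)_\tau-(v^2)_x=O(\mu)$ in $L^1$. Integrating along characteristics and using Lemma 5.1, we get
$$\|\partial^{-1}(u-P)\|_\infty\lesssim\mu\langle T\rangle^{2+\delta}.$$
The same bounds hold for $v-Q$. We may therefore replace $(u,v)$ by $(P,Q)$ on the right of (6.3), including inside $\zeta$. This proves (a).

### Part (c)

We expand (a) in $\mu$ and identify the first-order term with $A+F$.

Let $W$ solve $W_T=K'(U)W-\frac38K_5(U)$ with $W(0)=-\mathcal N(U_0,V_0)$. Then $P-U-\mu W$ has zero data and solves the linearized KdV equation with forcing
$$-\tfrac12\big((P-U)^2\big)_x-\tfrac38\mu\big(K_5(P)-K_5(U)\big).$$
By (6.2), this forcing is $O_{Z^n}(\mu^2\langle T\rangle^{2+2\delta})$. Integrating the equation for $P-U$ also gives $\|\partial^{-1}(P-U)\|_\infty\lesssim\mu\langle T\rangle^{2+\delta}$. Part (a), Theorem 2 and Duhamel's formula now yield
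$$u=U+\mu\big(W+\mathcal N(U,V)\big)+O(\mu^2\langle T\rangle^{4+3\delta}).\tag{6.4}$$

Put
$$\gamma=\tfrac12\partial_x\Big(U\int_x^\infty V\Big),\qquad F^*=W+\mathcal N(U,0)-\tfrac14\Big(\int V_0\Big)U_x .$$
Let $\gamma_0$ be the initial value of $\gamma$, evaluated at $x-\tau$. Then
$$W+\mathcal N(U,V)=F^*+\gamma-\tfrac14V^2,\qquad F^*(0)=\tfrac14V_0^2-\gamma_0 .$$
Using (5.5) and $\mathcal L(U_1\partial^{-1}U)=\frac32UU_3+\frac32U_1U_2+\frac12U^2U_1$, we find
$$F^*_T-K'(U)F^*=-\tfrac38U_5-\tfrac12UU_3-\tfrac32U_1U_2+\tfrac34U^2U_1=J .$$

We need decay of $\gamma$. In the moving frame, $\frac d{dT}\|\langle x\rangle^4U\|_2^2\lesssim\|\langle x\rangle^{7/2}U\|_{H^1}^2$. Use the interpolation inequality
$$\|\langle x\rangle^{4(1-\vartheta)}U\|_{H^{\vartheta N}}\lesssim\|\langle x\rangle^4U\|_2^{1-\vartheta}\|U\|_{H^N}^\vartheta .$$
With $\vartheta=\frac18$ it gives $\|\langle x\rangle^4U\|_2\lesssim\langle T\rangle^4$. With $\vartheta=\frac14$ it then gives $\|\langle x\rangle^3U\|_{H^{N/4}}\lesssim\langle T\rangle^3$. The same holds for $V$.

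Splitting into $x<0$ and $x>0$, and using $\|\partial^{-1}V\|_\infty\lesssim\langle T\rangle$, we obtain
$$\gamma,\ \gamma_T=O\big(\langle T\rangle^4\langle\tau\rangle^{-3}+\langle T\rangle^3\langle\tau\rangle^{-5/2}\big).$$
Here $\gamma_T$ is the derivative in the slow arguments of $U$ and $V$. The bound has integral $O(1)$ over $0\le\tau\le\mu^{-2}$. Since $D\gamma=-(UV)_x+\mu\gamma_T$, it follows that
$$\alpha=\gamma-\gamma_0+O(\mu).$$

By (1.2), $\tilde F=F+\frac14V_0^2-\gamma_0$ has the same data as $F^*$. It solves the same equation, apart from the forcing $K'(U)(\gamma+O(\mu))$. This forcing is $O(\mu\langle T\rangle)$ in $L^1([0,T];Z^n)$. So Theorem 2 gives $\tilde F-F^*=O(\mu\langle T\rangle^{2+\delta})$.

Finally, let $\tilde A=A-\alpha-\frac14V_0^2+\frac14V^2$. It has zero data, and $D\tilde A=\frac\mu4(V^2)_T=\frac\mu4\tilde V_x$ for a differential polynomial $\tilde V$ in $V$. Thus $D(\tilde A-\frac\mu8\tilde V)=O(\mu^2)$, and $\tilde A=O(\mu\langle T\rangle)$. Altogether,
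$$A+F=W+\mathcal N(U,V)+O(\mu\langle T\rangle^{2+\delta}).$$
Insert this in (6.4), and replace $\delta$ by $\delta/3$. This proves (c).

### Part (d)

Let $\varphi=6\operatorname{sech}^2x$ and $c_\mu=(1-4\mu)^{-1/2}$. Then $\varphi''=4\varphi-\varphi^2$, $\int\varphi^2=48$ and $\int\varphi^3=1152/5$. System (1.1) has the exact solution
$$\theta=c_\mu^2\varphi(x-c_\mu\tau),\qquad u,v=\tfrac12\big(1\pm c_\mu(1-\mu\partial^2)^{1/2}\big)\theta .$$
In the variables $(x-\tau,T)$ its speed is $2+6\mu+O(\mu^2)$. Its data satisfy
$$U_0=\varphi+\mu\big(4\varphi+\tfrac14\varphi^2\big)+O(\mu^2),$$
both in Schwartz space and in $H^1$ with weight $e^{x/2}$.

The KdV solitons are $\kappa^2\varphi(\kappa(x-2\kappa^2T-x_0))$, with squared $L^2$ norm $48\kappa^3$. We apply the asymptotic stability theorem of Pego and Weinstein [PW]. For a smooth perturbation of $\varphi$ of size $O(\mu)$ in both $H^1$ and the weighted $H^1$ norm, it provides $\kappa=1+O(\mu)$ and $x_0=O(\mu)$ with two properties:

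* The difference between $U$ and this soliton is $O(\mu)$ in $H^1$ for all $T\ge0$.
* In the soliton's frame, the difference tends to zero in the weighted norm as $T\to\infty$.

Let $T\to\infty$ in the conservation law for $\|U\|_2^2$. The cross term vanishes in the limit, so
$$48\kappa^3+O(\mu^2)=\|U_0\|_2^2=48\big(1+\tfrac{52}5\mu\big)+O(\mu^2).$$
The speed of the KdV soliton is therefore $2\kappa^2=2+\frac{208}{15}\mu+O(\mu^2)$. It exceeds the true speed by $\frac{118}{15}\mu+O(\mu^2)$. Since $\|\varphi-\varphi(\cdot-d)\|_2\simeq\min(1,|d|)$, part (d) follows. ∎
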